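\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\SVC}{SVC}
\DeclareMathOperator{\MSVC}{MSVC}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\E}{E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Inapproximability of\\ Minimum Sum Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Minimum Sum Vertex Cover is the problem of listing the vertices of a graph so that the average edge sees one of its endpoints as early as possible. Stankovi\'c showed that under the Unique Games Conjecture it is NP-hard to approximate within $1.0748$. That proof combines sixty graphs with numerically optimized parameters, and its final ratio is evaluated by computer.

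We give a short proof which can be checked by hand, and which yields the larger factor $1.2$ on simple unweighted graphs. In the completeness case we only list a sequence of almost vertex covers. In the soundness case we bound the cost of every ordering by one application of the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

An instance of Minimum Sum Vertex Cover (MSVC) is a graph, and a solution is an ordering of its vertices. Each edge pays the position of its earlier endpoint, and the total payment is to be minimized.

Feige, Lov\'asz, and Tetali \cite{FLT04} gave a $2$-approximation for this problem, and proved that it is NP-hard to approximate within some unspecified constant above $1$. Barenholz, Feige, and Peleg \cite{BFP06} brought the ratio slightly below $2$, and Bansal, Batra, Farhadi, and Tetali \cite{BBFT23} reduced it to $16/9$.

Explicit lower bounds are due to Stankovi\'c \cite{Sta22}, whose main theorem is hardness within $1.0748$ under the Unique Games Conjecture of Khot \cite{Kho02}.\footnote{A proof of the conjecture has recently been announced \cite{OAI26}. We do not use it.} This is still the bound quoted in the recent work of Biniaz et al.\ \cite{BDMOS26}, and we know of no other proof of it. In this work we give a simpler argument, which also improves the constant.

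\begin{theorem}\label{thm:main}
If the Unique Games Conjecture holds, then it is NP-hard to approximate Minimum Sum Vertex Cover on simple unweighted graphs within a factor of $1.2$, and in particular within $1.0748$.
\end{theorem}

The only substantial result we quote is the Majority is Stablest theorem \cite{MOO10}, in the form given by Dinur, Mossel, and Regev \cite{DMR09}. A theorem of this type also underlies the soundness statement which \cite{Sta22} imports from \cite{AS19}. Our instances are not regular, and we do not revisit the separate results of \cite{Sta22} on regular graphs.

\subsection{Techniques and Proof Ideas}

As in \cite{Sta22}, we apply a long code reduction, take disjoint copies with different weights, and remove the weights. In \cite{Sta22} the long code reduction is the one for Max-Cut \cite{KKMO07}. A good labelling then covers only part of the edges, so the ordering is built recursively from many labellings, which are supplied by Affine Unique Games. Sixty such graphs, each with its own weight and correlation, are combined, and the best way of interleaving them is computed numerically in both the completeness and the soundness case. Two changes make all of this unnecessary.

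First, we start from the Vertex Cover reduction of Austrin, Khot, and Safra \cite{AKS11}. One good labelling now gives a set of $3/5$ of the vertices which covers almost all edges, and we may list this set in any order.

Second, we give the $i$-th of $k$ copies the weight $1/i^2$, and we never determine the best interleaving. If the vertex at position $t$ covers $d_t$ new edges, then
\[
\Big(\sum_t \sqrt{d_t}\Big)^2\le \Big(\sum_t t\,d_t\Big)\Big(\sum_t \frac1t\Big).
\]
The first factor on the right is the cost of the ordering, while the left side does not depend on how the copies are interleaved. Let $H_k=1+\frac12+\dots+\frac1k$. After normalization, the $i$-th copy contributes essentially at least $R/i$ to the sum on the left, where $R$ is a one-dimensional Gaussian integral with $R^2>0.722$. The cost is therefore at least about $(RH_k)^2/H_k>0.722H_k$. In the completeness case, listing the covers one after another costs at most about $\sum_i 0.6\,i/i^2=0.6H_k$. The ratio of these two bounds exceeds $1.2$.

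Weighted disjoint copies, including the choice $1/i^2$, come from the hardness proof for Minimum Sum Set Cover in \cite{FLT04}, which builds on \cite{BHK99}. What we add is their combination with the graphs of \cite{AKS11}, and the analysis above. To remove the weights we replace edges by pseudorandom bipartite graphs, as is done in \cite{Sta22}. We use an explicit formula and the standard mixing argument for pairwise independent hashing (see, e.g., \cite{Nis92}). Since we state soundness for fractional sets, the exchange argument used for this step in \cite{Sta22} is not needed.

\subsection{Organization}

Section \ref{sec:prelim} contains the definitions and the estimate of the Gaussian integral. Section \ref{sec:ug} presents the reduction of \cite{AKS11} together with its proof, and Section \ref{sec:copies} analyzes the disjoint copies. In Section \ref{sec:weights} we pass to simple graphs and prove Theorem \ref{thm:main}.

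\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\E f$ for the average of a function $f$ on a finite set. If $S$ is a set of vertices of a simple graph, then $e(S)$ is the number of edges with both endpoints in $S$.

\begin{definition}
Let $G$ be a simple graph on $N$ vertices. The cost of an ordering $\sigma\colon[N]\to V(G)$ is
\[
\SVC_G(\sigma)=\sum_{\{a,b\}\in E(G)}\min\big(\sigma^{-1}(a),\sigma^{-1}(b)\big),
\]
and $\MSVC(G)$ is the least cost of an ordering.
\end{definition}

An edge which pays $c$ is still uncovered after $t$ steps exactly when $0\le t<c$, so
\begin{equation}\label{eq:layers}
\SVC_G(\sigma)=\sum_{t=0}^{N-1}e\big(V(G)\setminus\sigma([t])\big).
\end{equation}

By a \emph{weighted graph} $(V,w)$ we mean a finite set $V$ with a symmetric probability distribution $w$ on $V\times V$. For $f\colon V\to[0,1]$, which we view as a fractional set, we put
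\[
w(f)=\sum_{a,b\in V}w(a,b)f(a)f(b).
\]

Let $\Phi$ be the standard normal distribution function.

\begin{definition}
For jointly normal standard variables $X,Y$ with correlation $\rho$, and $r\in[0,1]$, let $\Gamma_\rho(r)=\Pr[\max(X,Y)\le\Phi^{-1}(r)]$. We abbreviate $\Gamma=\Gamma_{-2/3}$.
\end{definition}

\begin{fact}\label{fact:gauss}
We have $\Gamma(r)=\int_0^r g$, where $g(s)=2\Phi\big(\sqrt5\,\Phi^{-1}(s)\big)$. In particular $\Gamma$ is convex and $\int_0^1g=1$. Moreover,
\[
\Big(\int_0^1\sqrt g\Big)^2>0.722 .
\]
\end{fact}

\begin{proof}
Write $Y=(-2X+\sqrt5Z)/3$, with $Z$ standard normal and independent of $X$. Then $Y<X$ if and only if $Z<\sqrt5X$. By symmetry, and since $\Phi(X)$ is uniform on $[0,1]$, we get $\Gamma(r)=2\Pr[Y<X\le\Phi^{-1}(r)]=\int_0^rg$. Convexity holds because $g$ is increasing.

For the estimate we use an argument of P\'olya \cite{Pol49}. The square $[-|x|,|x|]^2$ has standard Gaussian measure $(2\Phi(x)-1)^2=1-4\Phi(x)\Phi(-x)$. The centered disc of the same area has measure $1-e^{-2x^2/\pi}$, and this is at least as large because the density decreases with the radius. Hence $4\Phi(x)\Phi(-x)\ge e^{-2x^2/\pi}$. Since $\sqrt{1+s}\ge1+(\sqrt2-1)s$ for $s\in[0,1]$ by concavity,
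\[
\sqrt{\Phi(x)}+\sqrt{\Phi(-x)}=\sqrt{1+2\sqrt{\Phi(x)\Phi(-x)}}\ \ge\ 1+(\sqrt2-1)e^{-x^2/\pi}.
\]
Substitute $x=\sqrt5X$ and take expectations, using $\E e^{-cX^2}=(1+2c)^{-1/2}$. This gives
\[
\sqrt2\int_0^1\sqrt g\ \ge\ 1+\frac{\sqrt2-1}{\sqrt{1+10/\pi}}\ >\ 1+0.414\cdot0.488\ >\ 1.202,
\]
and $1.202^2/2>0.722$.
\end{proof}

We use the same formulation of the Unique Games Conjecture as \cite{Sta22}; see \cite{Kho02,KR08}.

\begin{definition}
A \emph{Unique Games instance} $\Lambda$ with $L$ labels is a regular bipartite multigraph with sides $\mathcal U,\mathcal V$, in which every edge $e$ carries a permutation $\pi_e$ of $[L]$. A labelling $z\colon\mathcal U\sqcup\mathcal V\to[L]$ satisfies the edge $e=(u,v)$ if $\pi_e(z(u))=z(v)$. The largest fraction of edges satisfied by a labelling is denoted by $\Opt(\Lambda)$.
\end{definition}

\begin{conjecture}[Unique Games Conjecture]\label{conj:ugc}
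For each $\gamma>0$ there is an $L$ for which it is NP-hard to tell instances with $L$ labels and $\Opt(\Lambda)\ge1-\gamma$ from those with $\Opt(\Lambda)\le\gamma$.
\end{conjecture}

Finally, let $\Omega$ be a finite set with the uniform measure, and let $f=\sum_{J\subseteq[L]}f_J$ be the orthogonal (Efron--Stein) decomposition of $f\colon\Omega^L\to[0,1]$. The \emph{low-degree influence} of coordinate $j$ is
\[
\Inf_j^{\le d}(f)=\sum_{J\ni j,\ |J|\le d}\E f_J^2 .
\]
It is the squared norm of an orthogonal projection of $f$, so it is convex in $f$ and at most $1$. Also, $\sum_j\Inf_j^{\le d}(f)\le d\,\E f^2\le d$. The following is the lower bound in \cite[Theorem 3.1]{DMR09}, for two equal functions.

\begin{theorem}[\cite{MOO10,DMR09}]\label{thm:mis}
Let $\nu$ be a symmetric distribution on $\Omega\times\Omega$ with uniform marginals. Let $1=\lambda_1\ge\dots\ge\lambda_{|\Omega|}$ be the eigenvalues of the matrix $|\Omega|\nu$, and suppose that $\lambda=\max_{i\ge2}|\lambda_i|<1$. For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $d\ge1$ such that, for all $L$ and all $f\colon\Omega^L\to[0,1]$ with $\max_j\Inf_j^{\le d}(f)<\delta$,
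\[
\E_{(x,y)\sim\nu^{\otimes L}}[f(x)f(y)]\ge\Gamma_{-\lambda}(\E f)-\varepsilon .
\]
\end{theorem}

\section{Hardness Reduction}

We first obtain a weighted graph which either has a small almost vertex cover, or has substantial weight inside every large set. We then show how disjoint copies turn this into a gap for MSVC.

\subsection{Reduction from Unique Games to Weighted Graphs}\label{sec:ug}

The next theorem is not new. It is the reduction of \cite{AKS11} with bias $2/5$, written over five letters so that no vertex weights appear. We include the standard proof.

\begin{theorem}\label{thm:ug}
For every $\varepsilon>0$ there is a $\gamma>0$ and a reduction, running in polynomial time for each fixed $L$, from Unique Games instances $\Lambda$ to weighted graphs $(V,w)$ with rational weights, such that:
\begin{itemize}
\item \emph{Completeness:} If $\Opt(\Lambda)\ge1-\gamma$, then some $I\subseteq V$ has $|I|=\frac25|V|$ and $w(\mathbf 1_I)\le\varepsilon$.
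\item \emph{Soundness:} If $\Opt(\Lambda)\le\gamma$, then $w(f)\ge\Gamma(\E f)-\varepsilon$ for all $f\colon V\to[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega=[5]$ and $A=\{1,2\}$. Let $\nu$ give an ordered pair of letters probability $0$ if both lie in $A$, probability $1/15$ if exactly one does, and probability $1/45$ if neither does. The marginals are uniform. The stochastic matrix $5\nu$ has rank $2$ and trace $1/3$, so its nonzero eigenvalues are $1$ and $-2/3$. Take $\delta,d$ from Theorem \ref{thm:mis} with error $\varepsilon/2$, and set $\gamma=\varepsilon\delta^2/(8d)$.

Let $V=\mathcal V\times\Omega^L$. To sample from $w$, choose a uniform $u\in\mathcal U$, two independent uniform edges $e=(u,v)$ and $e'=(u,v')$ at $u$, and $(x,y)\sim\nu^{\otimes L}$. Output the pair
\[
(v,\,x\circ\pi_e^{-1}),\qquad (v',\,y\circ\pi_{e'}^{-1}).
\]

For completeness, let $z$ be an optimal labelling, and let $I=\{(v,x)\mid x_{z(v)}\in A\}$. If $z$ satisfies $e$ and $e'$, then both sampled vertices lie in $I$ only if $x_{z(u)},y_{z(u)}\in A$, which has probability $0$. Hence $w(\mathbf 1_I)\le2\gamma\le\varepsilon$.

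For soundness, write $f_v=f(v,\cdot)$, and let $F_u(x)=\E_{e=(u,v)}f_v(x\circ\pi_e^{-1})$, the average being over the edges at $u$. By the construction and by regularity,
\[
w(f)=\E_u\E_{(x,y)\sim\nu^{\otimes L}}[F_u(x)F_u(y)],\qquad \E_u\E F_u=\E f .
\]
Call $u$ \emph{influential} if $\Inf_j^{\le d}(F_u)\ge\delta$ for some $j$, and in that case label $u$ by one such $j$. By convexity $\E_{e=(u,v)}\Inf_{\pi_e(j)}^{\le d}(f_v)\ge\delta$, so at least a $\delta/2$ fraction of the edges at $u$ have $\Inf_{\pi_e(j)}^{\le d}(f_v)\ge\delta/2$. Each $f_v$ has at most $2d/\delta$ coordinates with low-degree influence at least $\delta/2$. Label $v$ by a uniformly random one of them if there are any, and label all remaining vertices arbitrarily. If a fraction $\beta$ of $\mathcal U$ is influential, this labelling shows that
\[
\gamma\ge\Opt(\Lambda)\ge\beta\cdot\frac\delta2\cdot\frac{\delta}{2d},
\]
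so $\beta\le\varepsilon/2$. Theorem \ref{thm:mis} applies to all other $u$. As $\Gamma$ is convex and at most $1$, we conclude that
\[
w(f)\ge\E_u\Gamma(\E F_u)-\varepsilon/2-\beta\ge\Gamma(\E f)-\varepsilon.\qedhere
\]
\end{proof}

\subsection{Creating the Gap with Disjoint Copies}\label{sec:copies}

In the following lemma, $G_i$ plays the role of a copy of $(V,w)$ with total weight $M/i^2$. Simple graphs of this kind are constructed in Section \ref{sec:weights}.

\begin{lemma}\label{lem:copies}
Let $M>0$, and let $G$ be the disjoint union of simple graphs $G_1,\dots,G_k$, whose vertex sets $V_1,\dots,V_k$ all have size $n$.
\begin{itemize}
\item \emph{Completeness:} Suppose that for each $i$ we have $e(V_i)\le(i^{-2}+k^{-2})M$, and some $I_i\subseteq V_i$ has $|I_i|=\frac25n$ and $e(I_i)\le k^{-2}M$. Then $\MSVC(G)\le(0.6H_k+2)Mn$.
\item \emph{Soundness:} Suppose that $e(S)\ge\big(i^{-2}\,\Gamma(|S|/n)-k^{-2}\big)M$ for each $i$ and each $S\subseteq V_i$. Then $\MSVC(G)\ge(0.722H_k-3)Mn$.
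\end{itemize}
\end{lemma}

\begin{proof}
For completeness, list $V_1\setminus I_1,\dots,V_k\setminus I_k$ in this order, followed by the remaining vertices. An edge of $G_i$ which is not inside $I_i$ pays at most $0.6\,in$. There are at most $M/k$ other edges in $G$, and each pays at most $kn$. The cost is thus at most
\[
\sum_{i=1}^k0.6\,in\,(i^{-2}+k^{-2})M+Mn\le(0.6H_k+2)Mn .
\]

For soundness, fix an ordering $\sigma$, and let $r_i(t)$ be the fraction of the vertices of $V_i$ whose position exceeds $t$. Define a step function $\tau_i$ on $(0,1]$ by letting $n\tau_i(r)$ be the position in $\sigma$ of the $\lceil rn\rceil$-th last vertex of $V_i$. Then $r\le r_i(t)$ if and only if $t<n\tau_i(r)$, and therefore
\[
\sum_{t=0}^{kn-1}\Gamma(r_i(t))=\sum_{t=0}^{kn-1}\int_0^{r_i(t)}g=n\int_0^1g\,\tau_i .
\]
Apply the hypothesis in \eqref{eq:layers} to each of the $k$ graphs at each of the $kn$ times. The error terms add up to $Mn$. Since $\int_0^1g=1$ and $\sum_i i^{-2}<2$, we obtain
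\begin{equation}\label{eq:cost}
\frac{\SVC_G(\sigma)}{Mn}\ \ge\ \sum_{i=1}^k\int_0^1\frac{g\,\tau_i}{i^2}-1\ \ge\ \sum_{i=1}^k\int_0^1\frac{g\cdot(1+\tau_i)}{i^2}-3 .
\end{equation}
Each position in $[kn]$ is held by exactly one vertex, so
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^k\int_0^1\frac1{1+\tau_i}=\sum_{t=1}^{kn}\frac1{n+t}\le\ln(k+1)\le H_k .
\end{equation}
By the Cauchy--Schwarz inequality and Fact \ref{fact:gauss},
\[
\left(\sum_{i=1}^k\int_0^1\frac{g\cdot(1+\tau_i)}{i^2}\right)\left(\sum_{i=1}^k\int_0^1\frac1{1+\tau_i}\right)\ge\left(\sum_{i=1}^k\int_0^1\frac{\sqrt g}{i}\right)^2\ge0.722H_k^2 .
\]
By \eqref{eq:harmonic} the first factor is at least $0.722H_k$, and \eqref{eq:cost} finishes the proof.
\end{proof}

\section{Removing Weights and the Proof of the Main Theorem}\label{sec:weights}

We replace each vertex of $(V,w)$ by a copy of $\mathbb F_p^2$, where $p$ is a prime. For $S\subseteq V\times\mathbb F_p^2$ and $a\in V$, let $S_a=\{x\mid(a,x)\in S\}$ and $f_S(a)=|S_a|/p^2$.

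\begin{lemma}\label{lem:simple}
Given a weighted graph $(V,w)$ with rational weights, a rational $\alpha\in[0,1]$, and a prime $p$, one can construct in time polynomial in $p$ and the input size a simple graph on $V\times\mathbb F_p^2$ in which every vertex set $S$ satisfies
\[
\left|\frac{2e(S)}{p^4}-\alpha\,w(f_S)\right|\le\frac{3|V|^2}{\sqrt p}.
\]
\end{lemma}

\begin{proof}
For $x,y\in\mathbb F_p^2$, let $h(x,y)\in\{0,\dots,p-1\}$ be the residue of $x_1y_1+x_2+y_2$. Join two distinct vertices $(a,x)$ and $(b,y)$ if the symmetric condition
\begin{equation}\label{eq:rule}
h(x,y)<\alpha\,w(a,b)\,p
\end{equation}
holds.

Fix $a,b\in V$, possibly equal. Let $\theta=\lceil\alpha w(a,b)p\rceil/p$, and let $\xi_x(y)$ be the indicator of \eqref{eq:rule} minus $\theta$. For uniform $y$, each $\xi_x$ has mean $0$ and absolute value at most $1$. If $x_1\ne x_1'$, then $y\mapsto(h(x,y),h(x',y))$ is a bijection of $\mathbb F_p^2$, so $\xi_x$ and $\xi_{x'}$ are independent. Only $p^3$ pairs $(x,x')$ have $x_1=x_1'$, and hence
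\[
\Big|\sum_{y\in S_b}\sum_{x\in S_a}\xi_x(y)\Big|\le p^2\sqrt{\E_y\Big(\sum_{x\in S_a}\xi_x(y)\Big)^2}\le p^{7/2}.
\]
Since $|\theta-\alpha w(a,b)|\le1/p$, the number of pairs in $S_a\times S_b$ satisfying \eqref{eq:rule} differs from $\alpha w(a,b)|S_a||S_b|$ by at most $p^{7/2}+p^3$. Summing over all ordered pairs $(a,b)$ counts each edge inside $S$ twice, and also counts at most $|V|p^2$ pairs of equal vertices. Thus $|2e(S)-\alpha p^4w(f_S)|\le3|V|^2p^{7/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0.722>1.2\cdot0.6$ and $H_k\to\infty$, we can fix a constant $k$ with
\begin{equation}\label{eq:gap}
0.722H_k-3>1.2\,(0.6H_k+2).
\end{equation}
Let $\varepsilon=1/(2k^2)$, take $\gamma$ from Theorem \ref{thm:ug}, and take $L$ from Conjecture \ref{conj:ugc}.

Given an instance $\Lambda$ with $L$ labels, construct $(V,w)$ by Theorem \ref{thm:ug}. Let $p$ be the least prime with $3|V|^2/\sqrt p\le\varepsilon$; by Bertrand's postulate $p=O(|V|^4)$. For $i\in[k]$, let $G_i$ be the graph of Lemma \ref{lem:simple} with $\alpha=1/i^2$, and let $G$ be the disjoint union of these graphs. The construction is deterministic and takes polynomial time. With $n=|V|p^2$ and $M=p^4/2$, every set $S$ of vertices of $G_i$ satisfies
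\begin{equation}\label{eq:approx}
\big|e(S)/M-i^{-2}w(f_S)\big|\le\varepsilon,\qquad \E f_S=|S|/n .
\end{equation}

If $\Opt(\Lambda)\ge1-\gamma$, take $I$ from Theorem \ref{thm:ug}, and let $I_i$ be the copy of $I\times\mathbb F_p^2$ in $G_i$. By \eqref{eq:approx} we have $e(V_i)\le(i^{-2}+\varepsilon)M$ and $e(I_i)\le2\varepsilon M=k^{-2}M$. Lemma \ref{lem:copies} gives $\MSVC(G)\le(0.6H_k+2)Mn$.

If $\Opt(\Lambda)\le\gamma$, then Theorem \ref{thm:ug} and \eqref{eq:approx} give $e(S)/M\ge i^{-2}\,\Gamma(|S|/n)-2\varepsilon$ for all $S\subseteq V_i$. Lemma \ref{lem:copies} gives $\MSVC(G)\ge(0.722H_k-3)Mn$.

By \eqref{eq:gap}, a $1.2$-approximation of $\MSVC(G)$ distinguishes the two cases.
\end{proof}

\end{document}
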